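\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lo}{L^{(1)}_{\gamma}}
\newcommand{\Lc}{L^{\rm cl}_{\gamma}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newtheorem{ass}{Assumption}

\begin{document}

\title{\textbf{\Large Sharp Lieb--Thirring inequalities on metric trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
It is shown that the negative spectrum of a Schr\"odinger operator on an
arbitrary metric tree is dominated by that of matrix Schr\"odinger operators
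on the line. This gives Lieb--Thirring inequalities with optimal constants for
every $\gamma\geq 1/2$, without any symmetry of the tree or of the potential.
In particular, for $1/2\leq\gamma\leq 3/2$ the best constant of a tree is its
one-bound-state constant. On trees with a Neumann root this remains true for
some $\gamma>3/2$, unlike on the line.
\end{abstract}

\section{Introduction}

A metric tree $\Gamma$ is a connected network of intervals which contains no
cycle, see section \ref{prelim}. We consider the Schr\"odinger operator
$$
A_V=-\Delta-V\, ,\quad V\geq 0\, ,\quad\text{in}\quad L^2(\Gamma)\, ,
$$
with Kirchhoff conditions at the inner vertices and with a Dirichlet or a
Neumann condition at each leaf. Our subject is the smallest constant
$L_\gamma(\Gamma)$ for which its negative eigenvalues $E_1\leq E_2\leq\dots$
obey the Lieb--Thirring inequality
\begin{equation}\label{LT}
\sum_j |E_j|^\gamma\,\leq\, L_\gamma(\Gamma)\int_\Gamma V^{\gamma+\frac12}\,dx\, ,
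\qquad \gamma\geq\tfrac12\, .
\end{equation}

The negative spectrum of $A_V$ is sensitive to the geometry of $\Gamma$.
Kova\v{r}\'{\i}k \cite{K} showed that on a regular tree of global dimension
$d<2$ the lowest eigenvalue of $A_{\lambda V}$ is of order $\lambda^{2/(2-d)}$
as $\lambda\to0$. Eigenvalue estimates which reflect this behavior were then
found in \cite{EFK,FK}, and \cite{EFK} contains (\ref{LT}) for rooted trees
with a non-optimal constant. This raised the question of how the branching
affects $L_\gamma(\Gamma)$.

For the line, Lieb and Thirring \cite{LT} conjectured that
$L_\gamma:=L_\gamma(\R)$ is the larger of the one-bound-state constant $\Lo$
and the semi-classical constant $\Lc$. The last open range $1/2<\gamma<3/2$
has recently been settled in \cite{RS,O1,O2}. Less is known for trees. Demirel
and Harrell \cite{DH} proved that $L_\gamma(\Gamma)=L_\gamma$ for trees with
Dirichlet leaves if $\gamma\geq2$, and showed that this can fail for graphs with
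cycles. Demirel-Frank \cite{D} obtained the same identity for all
$\gamma\geq1/2$ on stars with an even number of edges, which can be cut into
lines. The star with three edges was left open there. On the Neumann
half-line, Exner, Laptev and Usman \cite{ELU} found that for $\gamma\geq3/2$
the constant of the line is restored if $|E_1|^\gamma$ is counted with the
weight $1/2$.

In this paper we treat all trees and all $\gamma\geq1/2$. If $\Gamma$ has no
Neumann leaf, we prove that
\begin{equation}\label{intro1}
L_\gamma(\Gamma)=L_\gamma\, .
\end{equation}
If it has one Neumann leaf, as the rooted trees of \cite{K,EFK} do, then
\begin{equation}\label{intro2}
\frac12\,|E_1|^\gamma+\sum_{j\geq2}|E_j|^\gamma\,\leq\,
L_\gamma\int_\Gamma V^{\gamma+\frac12}\,dx\, ,
\end{equation}
and the constant is optimal on every such tree. In general each Neumann leaf
costs one half of an eigenvalue, see Theorem \ref{main}. Thus the best
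constants, in contrast to the weak coupling exponent, do not depend on the
branching at all.

For the full sum (\ref{LT}) on a tree with one Neumann leaf we show that
$L_\gamma(\Gamma)=2\Lo$ for $1/2\leq\gamma\leq\gamma_0$, where
$\gamma_0>3/2$, and that this identity fails for $\gamma>5/2$. Our $\gamma_0$
is not explicit, and beyond it we obtain only two-sided bounds on this
constant.

A vertex of odd degree prevents us from cutting $\Gamma$ into lines. In
section \ref{aux} we therefore let the wave function take values in $\C^2$ and
split it on each edge into two components, which run through the edge in
opposite directions. The splitting varies from edge to edge in such a way that
the incoming and outgoing components at every vertex are related by a unitary
matrix. Since $\Gamma$ has no cycles, the resulting network can be unrolled on
the line. This leads in section \ref{number} to a comparison of counting
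functions, valid at all energies at once. In section \ref{moments} we combine
it with the known inequalities for matrix potentials. A stability lemma needed
for $\gamma>3/2$ is proved in the Appendix.

We write $p:=\gamma+\frac12$ and $\sigma:=\gamma-\frac12$. For a self-adjoint
operator $T$ and $s\leq0$, the symbol $N_-(T;s)$ stands for the number of
eigenvalues less than $s$, counted with multiplicity. The negative eigenvalues
are denoted by $E_1(T)\leq E_2(T)\leq\dots$, and a finite sequence is completed
by zeros.

\section{Preliminaries}
\label{prelim}

By a tree we mean a connected metric graph without cycles, whose edges are
bounded intervals or half-lines, and in which every bounded set meets only
finitely many edges. Vertices of degree one are called leaves, all other
vertices are inner. Each leaf is declared to be either a Dirichlet or a Neumann
leaf, and $m$ denotes the number of Neumann leaves. The space $H^1(\Gamma)$
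consists of the continuous functions $u$ which are absolutely continuous on the
edges, vanish at the Dirichlet leaves and satisfy $u,u'\in L^2(\Gamma)$.

\begin{Definition}
A tree is {\rm finite} if it consists of finitely many bounded edges. It is
{\rm equilateral} if, moreover, all its edges have the same length.
\end{Definition}

\noindent The two constants mentioned above are
$$
\Lc=\frac1{2\pi}\int_{-1}^1(1-\xi^2)^\gamma\,d\xi\, ,\qquad
\Lo=2\left(\frac\sigma p\right)^{\sigma}\Lc\, ,
$$
where $0^0=1$. Here $\Lo$ is the best constant in the bound
$|E_1|^\gamma\leq C\int_\R V^p$ on the line, see \cite{Ke,LT}. For
$\gamma=1/2$ it is approached by even approximations of the delta function.
For $\gamma>1/2$ it is attained by
\begin{equation}\label{soliton}
V_\gamma(t)=\frac p\sigma\,\sech^2\frac t\sigma\, .
\end{equation}
The negative eigenvalues generated by $V_\gamma$ are $-(1-k/\sigma)^2$ with
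integers $0\leq k<\sigma$, and the eigenfunctions have the parity of $k$. We
put
$$
L_\gamma=\Lo\quad\text{if}\ \ \tfrac12\leq\gamma\leq\tfrac32\, ,\qquad
L_\gamma=\Lc\quad\text{if}\ \ \gamma\geq\tfrac32\, .
$$

\begin{Theorem}\label{line}
Let $\gamma\geq1/2$ and $n\in\N$. Let $W$ be a measurable function on $\R$
with values in the non-negative Hermitian $n\times n$ matrices, such that
$\tr W^p$ is integrable. Then the operator $H_W=-d^2/dt^2-W$ in
$L^2(\R;\C^n)$ satisfies
$$
\sum_j|E_j(H_W)|^\gamma\leq L_\gamma\int_\R\tr W(t)^p\,dt\, .
$$
The constant is optimal already for $n=1$.
\end{Theorem}

\noindent This is due to Laptev and Weidl \cite{LW} for $\gamma\geq3/2$, and
to Hundertmark, Laptev and Weidl \cite{HLW}, after \cite{HLT}, for
$\gamma=1/2$. The case $\gamma=1$ is proved in the preprint \cite{RS} of Read
and Schulz, and the whole interval $1/2<\gamma<3/2$ in the preprint
\cite[Thm.~1.1]{O2}. Sections \ref{operators} and \ref{number} do not use
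Theorem \ref{line}.

\section{Schr\"odinger operators on $\Gamma$}
\label{operators}

We admit matrix potentials on the tree as well. The constant
$L_\gamma(\Gamma)$ always refers to the scalar case $n=1$.

\begin{ass}\label{assV}
$V$ is a measurable function on $\Gamma$ with values in the non-negative
Hermitian $n\times n$ matrices, and $\int_\Gamma\tr V^p\,dx<\infty$.
\end{ass}

\noindent The operator $A_V$ in $L^2(\Gamma;\C^n)$ is generated by the form
$$
Q_V[u]=\int_\Gamma\left(|u'|^2-\langle u,Vu\rangle\right)dx\, ,\qquad
u\in H^1(\Gamma)\otimes\C^n\, .
$$
Since $\|u\|_\infty^2\leq2\|u\|\,\|u'\|+C_\Gamma\|u\|^2$, the usual arguments
show that $V$ is a form compact perturbation. So $Q_V$ is closed and bounded
from below, and the negative spectrum of $A_V$ is discrete. All the
inequalities which we are going to prove are invariant under the scaling that
divides lengths by $\lambda$ and multiplies $V$ by $\lambda^2$.

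\begin{Lemma}\label{approx}
Let $V$ satisfy Assumption \ref{assV}, and let $N\in\N$ and $\eps>0$. Then
there are an equilateral tree $\tilde\Gamma$ with at most $m$ Neumann leaves
and a bounded potential $\tilde V\geq0$ on it such that
$$
\int_{\tilde\Gamma}\tr\tilde V^p\leq\int_\Gamma\tr V^p+\eps\, ,\qquad
E_j(A_{\tilde V})\leq E_j(A_V)+\eps\quad\text{for}\ j\leq N\, .
$$
If $m<\infty$, we may keep all Neumann leaves. If $\Gamma$ is unbounded or has
a Dirichlet leaf, we may assume that $\tilde\Gamma$ has a Dirichlet leaf.
\end{Lemma}

\begin{proof}
Functions of bounded support are dense in $H^1(\Gamma)$. By the variational
principle the negative ones among $E_1,\dots,E_N$ are therefore approximated
by Rayleigh quotients on finite dimensional spaces of functions supported in a
large ball. We restrict $\Gamma$ to such a ball, with no vertex on its
boundary, and declare the new leaves to be Dirichlet leaves. Next we replace
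$V$ by $\min\{V,h\}$ with $h$ large. Finally we map each edge affinely onto an
edge of a nearby rational length, and carry over the potential and the trial
functions. These steps change the Rayleigh quotients, and increase the
integral of $\tr V^p$, as little as we please. Inserting vertices of degree two
makes the tree equilateral.
\end{proof}

\subsection{Auxiliary operators}
\label{aux}

In this section $\Gamma$ consists of $K$ edges of length one and $V$ is
bounded. Let $\B$ be the set of the $2K$ oriented edges. For $e\in\B$ we
denote by $e^-$ and $e^+$ the initial and the terminal vertex, by $\bar e$ the
reversed edge, and by $x_e(s)$, $0\leq s\leq1$, the point of $e$ at distance
$s$ from $e^-$.

\begin{Lemma}\label{vertex}
There are vectors $\chi_e\in\C^2$, $e\in\B$, and a unitary operator $U$ in
$\C^{\B}$ with the following properties.
\begin{itemize}
\item[(i)] For each $e$ the pair $\chi_e,\chi_{\bar e}$ is an orthonormal
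basis of $\C^2$.
\item[(ii)] Suppose that a vector $\zeta(z)\in\C^2$ is given for every vertex
$z$, and that its second component vanishes whenever $z$ is a leaf. Then
\begin{equation}\label{inout}
U\big(\chi_e^*\,\zeta(e^+)\big)_{e\in\B}=
\big(\chi_e^*\,\zeta(e^-)\big)_{e\in\B}\, .
\end{equation}
\end{itemize}
\end{Lemma}

\begin{proof}
We first choose complex numbers $\omega_e$ of modulus one such that
\begin{equation}\label{flow}
\omega_{\bar e}=-\omega_e\, ,\qquad \sum_{e^-=z}\omega_e=0\quad
\text{for every inner vertex}\ z\, .
\end{equation}
To this end we start at a leaf and move through the tree. When we arrive at a
vertex $z$ of degree $r\geq2$, exactly one of the numbers $\omega_e$ with
$e^-=z$ has been fixed. We obtain the others by multiplying it by the
$r$-th roots of unity different from one. Now let
$$
\chi_e=\frac1{\sqrt2}\begin{pmatrix}1\\ \omega_e\end{pmatrix},\qquad
\Pi_e=\chi_e\chi_e^*=\frac12\begin{pmatrix}1&\overline{\omega_e}\\
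\omega_e&1\end{pmatrix}.
$$
Then (i) holds. At an inner vertex $z$ of degree $r$, (\ref{flow}) gives
$$
\sum_{e^+=z}\Pi_e=\frac r2\,I=\sum_{e^-=z}\Pi_e\, .
$$
Hence $(\chi_e^*\zeta)_{e^+=z}\mapsto(\chi_e^*\zeta)_{e^-=z}$, $\zeta\in\C^2$,
is a well defined isometry between subspaces of two $r$-dimensional spaces. We
extend it to a unitary map $U_z$. At a leaf we take $U_z=1$, and note that
$\chi_e^*\zeta=\chi_{\bar e}^*\zeta$ if the second component of $\zeta$ is
zero. The sets $\{e:e^+=z\}$ form a partition of $\B$, and so do the sets
$\{e:e^-=z\}$. Therefore $U=\bigoplus_zU_z$ is unitary in $\C^\B$, and it
satisfies (ii).
\end{proof}

Unitary matrices acting on oriented edges are a standard tool for quantum
graphs, see \cite{KS}, and solutions of (\ref{flow}) are known in graph theory
as unit vector flows, see \cite{T}. The matrices $\Pi_e-\Pi_{\bar e}$ may be
viewed as a non-commutative substitute for the slopes $0,\pm1$ which are
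averaged in \cite{DH}.

Next let $\K=\ell^2(\Z)\otimes\C^2$, and let $(\tau f)(k)=f(k-1)$ be the shift.
The operators
$$
S_e=\tau\otimes\Pi_e+\tau^{-1}\otimes\Pi_{\bar e}
$$
are unitary in $\K$ and $S_{\bar e}=S_e^{-1}$. Fix a vertex $o$. For a vertex
$z$ let $e_1,\dots,e_l$ be the unique path from $o$ to $z$, and put
$G_z=S_{e_l}\cdots S_{e_1}$, $G_o=I$. As $\Gamma$ is a tree, we have
$G_{e^+}=S_e\,G_{e^-}$ for \emph{every} $e\in\B$. Regarding $\chi_e^*$ as a
map from $\K$ to $\ell^2(\Z)$, we get
\begin{equation}\label{gauge}
\chi_e^*\,G_{e^+}=\tau\,\chi_e^*\,G_{e^-}\, ,\qquad
\chi_{\bar e}^*\,G_{e^+}=\tau^{-1}\chi_{\bar e}^*\,G_{e^-}\, .
\end{equation}
For $M\in\N$ let $\K_M\subset\K$ be the $2M$-dimensional space of sequences
supported in $\{1,\dots,M\}$. The elements of $G_z\K_M$ are supported in
$$
Z_M=\{1-K,\dots,M+K\}\, .
$$
From now on all these operators are tensored with the identity of $\C^n$. We
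define a potential on the line, acting in $\C^\B\otimes\C^n$, by
\begin{equation}\label{defW}
W_M(k+s)=U^{-k}\Big(\bigoplus_{e\in\B}V(x_e(s))\Big)U^k\, ,\qquad
k\in Z_M,\quad 0\leq s<1\, ,
\end{equation}
and by $W_M=0$ elsewhere. Let us call a function
$F\in H^1(\Gamma)\otimes\K_M\otimes\C^n$ \emph{admissible} if at every Neumann
leaf $z$ the second $\C^2$-component of $(G_zF(z))(k)$ vanishes for all
$k\in Z_M$.

\begin{Lemma}\label{unroll}
There is a linear map $F\mapsto\psi$ from the admissible functions to
$H^1(\R;\C^\B\otimes\C^n)$ such that $\|\psi\|=\|F\|$, $\|\psi'\|=\|F'\|$ and
$$
\int_\R\langle\psi,W_M\psi\rangle\,dt=
\int_\Gamma\langle F,(I\otimes V)F\rangle\,dx\, .
$$
\end{Lemma}

\begin{proof}
For $k\in\Z$, $0\leq s<1$ and $e\in\B$ put
$$
\Psi_e(k+s)=\big(\chi_e^*\,G_{e^-}F(x_e(s))\big)(k)\, ,\qquad
\psi(k+s)=U^{-k}\Psi(k+s)\, .
$$
These functions vanish unless $k\in Z_M$, and they belong to $H^1$ on each
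interval $(k,k+1)$. Fix $k\in\Z$ and let $\zeta(z)=(G_zF(z))(k)$. Then
$\Psi_e(k+0)=\chi_e^*\zeta(e^-)$, while by (\ref{gauge})
$$
\Psi_e(k-0)=\big(\chi_e^*\,G_{e^-}F(e^+)\big)(k-1)=\chi_e^*\,\zeta(e^+)\, .
$$
The second component of $\zeta(z)$ vanishes at the Neumann leaves by
admissibility, and $\zeta(z)=0$ at the Dirichlet leaves. Thus (\ref{inout})
gives $\Psi(k+0)=U\Psi(k-0)$. This means that $\psi$ is continuous at $k$.
Consequently $\psi\in H^1(\R)$.

Now consider one edge with its two orientations $e$ and $\bar e$. By
(\ref{gauge}) and Lemma \ref{vertex}(i), the map
$$
R_e:\ f\mapsto\big(\chi_e^*\,G_{e^-}f,\ \chi_{\bar e}^*\,G_{e^+}f\big)
$$
is unitary from $\K$ onto $\ell^2(\Z)\oplus\ell^2(\Z)$. Since
$x_{\bar e}(1-s)=x_e(s)$, we have for $0<s<1$
$$
R_eF(x_e(s))=\Big(\big(\Psi_e(k+s)\big)_{k\in\Z},\
\big(\Psi_{\bar e}(k+1-s)\big)_{k\in\Z}\Big)\, .
$$
The operator $R_e$ does not depend on $s$, and it commutes with $V$, which
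acts on the factor $\C^n$ only. Integrating over $s$ and summing over the
edges, we obtain the three identities with $\Psi$ in place of $\psi$ and with
the direct sum from (\ref{defW}) in place of $W_M$. The unitary factors $U^k$
do not change them.
\end{proof}

\section{Number of bound states}
\label{number}

We can now compare $A_V$ with an operator on the line.

\begin{Theorem}\label{compare}
Let $\Gamma$ be a tree with $K$ edges of length one and $m$ Neumann leaves, and
let $V\geq0$ be a bounded $n\times n$ matrix potential. Then for every $M\in\N$
and $p>0$
\begin{equation}\label{cost}
\int_\R\tr W_M^p\,dt=2\,(M+2K)\int_\Gamma\tr V^p\,dx\, ,
\end{equation}
and for all $s\leq0$
\begin{equation}\label{count}
N_-(H_{W_M};s)\,\geq\,2M\,N_-(A_V;s)-nm\,(M+2K)\, .
\end{equation}
\end{Theorem}

\begin{proof}
The set $Z_M$ has $M+2K$ elements and each edge occurs twice in (\ref{defW}).
This gives (\ref{cost}).

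Let $X$ be spanned by the eigenfunctions of $A_V$ with eigenvalues less than
$s$. The space $X\otimes\K_M$ has dimension $2M\,N_-(A_V;s)$, and its non-zero
elements satisfy
$$
\int_\Gamma\left(|F'|^2-\langle F,(I\otimes V)F\rangle\right)dx<s\,\|F\|^2 .
$$
Admissibility amounts to at most $nm(M+2K)$ linear conditions. By Lemma
\ref{unroll} the admissible elements of $X\otimes\K_M$ are mapped injectively
onto a space on which the form of $H_{W_M}-s$ is negative definite. The
variational principle yields (\ref{count}).
\end{proof}

\section{Moments of the eigenvalues}
\label{moments}

\subsection{The main inequality}

For lower bounds on the constants we use the following observation. Take a
potential on the line, or on the Neumann half-line, and finitely many of its
eigenvalues. They change as little as we please if the operator is restricted
to a long interval, with Dirichlet conditions at the new endpoints. After
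scaling, this interval fits into any edge of $\Gamma$, or in the second case
into the end of an edge at a Neumann leaf. Functions on it extend by zero to
trial functions on $\Gamma$. We refer to this procedure as
\emph{transplantation}.

\begin{Theorem}\label{main}
Let $\Gamma$ be a tree with $m<\infty$ Neumann leaves, let $\gamma\geq1/2$,
and let $V$ satisfy Assumption \ref{assV}. Then
\begin{equation}\label{mainineq}
\sum_{j\geq1}c_j\,|E_j(A_V)|^\gamma\,\leq\,L_\gamma\int_\Gamma\tr
V^{\gamma+\frac12}\,dx\, ,\qquad
c_j=\min\Big\{1,\Big(j-\frac{nm}2\Big)_+\Big\}.
\end{equation}
On no tree can $L_\gamma$ be replaced by a smaller constant. In particular,
{\rm(\ref{intro1})} holds if $m=0$ and {\rm(\ref{intro2})} holds if $m=1$.
\end{Theorem}

\begin{proof}
By Lemma \ref{approx} and scaling we may assume that $\Gamma$ and $V$ are as in
Theorem \ref{compare}. Let $\theta=1+2K/M$. The left side of (\ref{count}) is
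non-negative, so that
$$
\Big(N_-(A_V;-t)-\frac{\theta\,nm}2\Big)_+\leq\frac1{2M}\,N_-(H_{W_M};-t)\, ,
\qquad t>0\, .
$$
We integrate against $\gamma t^{\gamma-1}dt$. Theorem \ref{line} and
(\ref{cost}) give
$$
\gamma\int_0^\infty\Big(N_-(A_V;-t)-\frac{\theta\,nm}2\Big)_+t^{\gamma-1}\,dt
\,\leq\,\theta\,L_\gamma\int_\Gamma\tr V^p\,dx\, .
$$
Now let $M\to\infty$, so that $\theta\to1$. Since
$(N-nm/2)_+=c_1+\dots+c_N$ for every integer $N\geq0$, the left side tends to
the sum in (\ref{mainineq}).

To see the optimality, take a scalar potential on the line which almost attains
$L_\gamma$, and transplant $J$ equally scaled copies of it to disjoint parts of
one edge. Each of its eigenvalues is then reproduced $J$ times, whereas
$\sum_j(1-c_j)=nm/2$ does not depend on $J$. It remains to let $J\to\infty$.
\end{proof}

\begin{Remark}
On the regular trees of \cite{K} the transplantation can be done on the edge
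adjacent to the root. So (\ref{intro2}) is optimal also in the class of
symmetric potentials. The shift $m/2$ is the one which appears in the lower
bounds of \cite{BKKM} for the eigenvalues of the Laplacian on a compact graph.
\end{Remark}

Because matrix potentials are allowed, the lifting argument of Laptev and
Weidl \cite{LW} can be applied to products of trees.

\begin{Corollary}
Let $\Omega=\Gamma_1\times\dots\times\Gamma_D$ be a product of trees without
Neumann leaves, and let $V\geq0$ be a bounded function of compact support on
$\Omega$. Then for $\gamma\geq1/2$
$$
\sum_j|E_j(-\Delta-V)|^\gamma\leq
\Big(\prod_{k=0}^{D-1}L_{\gamma+k/2}\Big)\int_\Omega V^{\gamma+\frac D2}\,dx\, .
$$
For $\gamma\geq3/2$ the constant is the semi-classical constant of $\R^D$, and
it is optimal.
\end{Corollary}

\begin{proof}
We use induction on $D$ and write $\Omega=\Gamma_1\times\Omega'$. By density it
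suffices to consider the form on $H^1(\Gamma_1)\otimes Y$, where $Y$ is a
finite dimensional subspace of the form domain on $\Omega'$. Let
$\mathcal V(x_1)$ be the negative part of the compression of
$-\Delta_{\Omega'}-V(x_1,\cdot)$ to $Y$. The form is bounded from below by
$Q_{\mathcal V}$. We apply Theorem \ref{main}, and estimate
$\tr\mathcal V(x_1)^{\gamma+1/2}$ by the variational principle and the
induction hypothesis. For $\gamma\geq3/2$ the product equals
$(2\pi)^{-D}\int_{\R^D}(1-|\xi|^2)_+^\gamma\,d\xi$. It is optimal by Weyl's law
on a cube contained in $\Omega$.
\end{proof}

\subsection{The case $1/2\leq\gamma\leq3/2$}

We return to scalar potentials and to the full sum (\ref{LT}). On a finite tree
without Dirichlet leaves a small constant potential shows that
$L_\gamma(\Gamma)=\infty$. For all other trees the constant is given by

\begin{Theorem}\label{low}
Let $\Gamma$ be unbounded or have a Dirichlet leaf, and let
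$1/2\leq\gamma\leq3/2$. Then
$$
L_\gamma(\Gamma)=\Lo\quad\text{if}\ \ m=0\, ,\qquad
L_\gamma(\Gamma)=2\Lo\quad\text{if}\ \ 1\leq m\leq\infty\, .
$$
In both cases this is also the best constant for the lowest eigenvalue alone.
\end{Theorem}

\begin{proof}
For $m=0$ we use Theorem \ref{main} and transplant an almost optimal potential
for $\Lo$. Let $m\geq1$. Restricting an even, almost optimal potential to the
half-line halves the integral and keeps the lowest eigenvalue. Transplantation
to a Neumann leaf thus gives, for every $\gamma\geq1/2$,
\begin{equation}\label{lower}
L_\gamma(\Gamma)\,\geq\,\sup_V\frac{|E_1(A_V)|^\gamma}{\int_\Gamma V^p}\,\geq\,2\Lo\, .
\end{equation}
For the upper bound we double the edges, as in \cite{KN}. By Lemma
\ref{approx} we may assume that $\Gamma$ is finite and has a Dirichlet leaf.
Let $\pi$ be a closed walk, parametrized by arc length, which starts at this
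leaf and passes through every edge twice. If $u\in H^1(\Gamma)$, then
$u\circ\pi$, extended by zero, belongs to $H^1(\R)$. Its Rayleigh quotient for
the potential $W=V\circ\pi$ equals that of $u$. Hence
$E_j(H_W)\leq E_j(A_V)$ for all $j$, while $\int_\R W^p=2\int_\Gamma V^p$. So
$L_\gamma(\Gamma)\leq2L_\gamma$.
\end{proof}

\noindent The last argument shows in addition that for every $\gamma\geq1/2$
\begin{equation}\label{onebody}
|E_1(A_V)|^\gamma\leq2\Lo\int_\Gamma V^p\,dx\, .
\end{equation}

\begin{Remark}
For $\gamma\leq3/2$ none of the weights on the left side of (\ref{intro2}) can
be increased. Indeed, let $\kappa_1\geq\dots\geq\kappa_N>0$. We transplant one
half of an almost optimal potential with eigenvalue $-\kappa_1^2$ to the
Neumann leaf, and whole ones with eigenvalues $-\kappa_2^2,\dots,-\kappa_N^2$
to disjoint intervals, all with the same scaling factor. Then (\ref{intro2})
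becomes an equality in the limit.
\end{Remark}

\subsection{The case $\gamma>3/2$}

On the line the one-bound-state constant ceases to be optimal as soon as
$\gamma>3/2$. With a Neumann root the transition comes later.

\begin{Theorem}\label{high}
There is $\gamma_0>3/2$ such that every tree with exactly one Neumann leaf has
the following properties.
\begin{itemize}
\item[(a)] $2\Lo\leq L_\gamma(\Gamma)\leq\Lo+\Lc$ for all $\gamma\geq3/2$.
\item[(b)] $L_\gamma(\Gamma)=2\Lo$ for $1/2\leq\gamma\leq\gamma_0$.
\item[(c)] $L_\gamma(\Gamma)>2\Lo$ for $\gamma>5/2$.
\end{itemize}
\end{Theorem}

\begin{proof}
Part (a). The lower bound is (\ref{lower}). The upper bound follows by adding
one half of (\ref{onebody}) to (\ref{intro2}).

\noindent Part (b). Let $\delta$ be the number from Lemma \ref{cut} in the
Appendix. Put $\Phi_0=1/(2\Lo)$ and $r=\Lo/\Lc$. Since $r\to1$ as
$\gamma\to3/2$, we can choose $\gamma_0\in(3/2,3/2+\delta]$ such that $r>1/2$
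and $(1-r)/(2r-1)\leq\delta$ for $3/2\leq\gamma\leq\gamma_0$. In view of
Theorem \ref{low} and Lemma \ref{approx} it suffices to show, for these
$\gamma$, that
\begin{equation}\label{induction}
\Phi_0\sum_{j=1}^N|E_j(A_V)|^\gamma\leq\int_\Gamma V^p\,dx
\end{equation}
for all finite trees with one Neumann leaf and all bounded $V\geq0$. For $N=1$
this is (\ref{onebody}). Suppose that it is true for $N-1$ but fails for $N$
and some $\Gamma$, $V$. After scaling, $E_1=-1$ and
$$
\int_\Gamma V^p=(1+\eta)\,\Phi_0\, ,\qquad
0\leq\eta<R:=\sum_{j=2}^N|E_j|^\gamma\, .
$$
Inequality (\ref{intro2}) gives $r(1+2R)\leq1+\eta$. Therefore
$\eta<(1-r)/(2r-1)\leq\delta$, and Lemma \ref{cut} applies. We cut $\Gamma$ at
the point $t_*$ provided there, with Neumann conditions on both sides. The
interval $(0,t_*)$ carries at most one negative eigenvalue. The remaining tree
$\Gamma^*$ has one Neumann leaf and $\int_{\Gamma^*}V^p=\eta\,\Phi_0$. By
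bracketing, its eigenvalues satisfy $E_j^*\leq E_{j+1}$. The induction
hypothesis for $\Gamma^*$ now gives $R\leq\eta$, a contradiction.

\noindent Part (c). For $\sigma>2$ the potential (\ref{soliton}) has a second
even bound state. On the Neumann half-line its lowest eigenvalue alone produces
the ratio $2\Lo$, so the two lowest ones produce a larger ratio. We transplant
it to the Neumann leaf.
\end{proof}

\begin{Remark}
For $3/2\leq\gamma\leq5/2$ the two bounds in (a) differ by a factor of at most
$17/16$. We do not know whether (b) holds with $\gamma_0=5/2$.
\end{Remark}

\section*{Appendix}

Let $\Gamma$ be a finite tree with exactly one Neumann leaf $o$. We erase the
vertices of degree two and identify the edge adjacent to $o$ with $[0,\ell]$,
where $0$ corresponds to $o$. As above, $\Phi_0=1/(2\Lo)$.

\begin{Lemma}\label{cut}
There is $\delta>0$, independent of $\Gamma$, with the following property. Let
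$3/2\leq\gamma\leq3/2+\delta$, and let $V\geq0$ be bounded with $E_1(A_V)=-1$
and $\int_\Gamma V^p\leq(1+\delta)\Phi_0$. Then there is $t_*\in(0,\ell)$ such
that $\int_0^{t_*}V^p=\Phi_0$, and such that $-d^2/dt^2-V$ on $(0,t_*)$ with
Neumann conditions has at most one negative eigenvalue.
\end{Lemma}

\begin{proof}
We may assume that $\delta\leq1$. Let $c=p^p/\sigma^\sigma$ and
$$
\Phi(s)=c\int_s^\infty(1-y^2)_+^\sigma\,dy\, .
$$
This function is non-increasing, $\Phi(0)=\int_0^\infty V_\gamma^p=\Phi_0$, and
$\Phi(s)+\Phi(-s)=2\Phi_0$. Moreover $\Phi(1/2)\leq\Phi_0/2$. We take $\delta$
so small that $\delta\,\Phi_0<\Phi(1/2)$.

\smallskip
\noindent\emph{Step 1: the point $t_*$.} Let $u$ be the positive ground state
with $u(o)=1$. Put $b=-u'/u$, the derivative being taken in the direction away
from $o$. Then $b(o)=0$, and $b\to+\infty$ at the Dirichlet leaves. On the
edges $b'=V-(1-b^2)$. Since $c\,a^\sigma(V-a)\leq V^p$ for all $a\geq0$, we
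have
\begin{equation}\label{calib}
-\Phi(b)'\leq V^p\, .
\end{equation}
At an inner vertex the incoming value $b$ is the sum of the outgoing values
$b_1\leq b_2\leq\dots$, of which there are at least two. We claim that
\begin{equation}\label{subadd}
\sum_i\Phi(b_i)\geq\Phi(b)\, ,\qquad\text{and}\qquad
\sum_i\Phi(b_i)\geq\Phi(b)+\Phi(\tfrac12)\quad\text{if}\ -\tfrac12\leq b\leq1\, .
\end{equation}
If $b_2\leq0$, the sum is at least $2\Phi_0$, and both claims follow. If
$b_2>0$, then $b_1\leq b-b_2$ and the sum is at least $\Phi(b-b_2)+\Phi(b_2)$.
This proves the first claim, and also the second one for $b_2\leq1/2$. For
$b_2>1/2$ we use that $\Phi(b-\frac12)-\Phi(b)\geq\Phi(\frac12)$ whenever
$[b-\frac12,b]\subset[-1,1]$.

Integrating (\ref{calib}) from the leaves towards $o$, and using
(\ref{subadd}), we see that the integral of $V^p$ over the part of $\Gamma$
behind any interior point $x$ of an edge is at least $\Phi(b(x))$. Together with
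(\ref{calib}) on the first edge this gives
\begin{equation}\label{deficit}
0\leq\int_0^tV^p+\Phi(b(t))-\Phi_0\leq\delta\,\Phi_0\, ,\qquad0\leq t<\ell\, .
\end{equation}
In particular $\Phi(b(t))<\Phi_0+\Phi(\frac12)\leq\Phi(-\frac12)$, so that
$b>-1/2$ on $[0,\ell)$. If we had $b(\ell-0)\leq1$, then $\ell$ would be an
inner vertex, and the second claim in (\ref{subadd}) would give
$\int_\Gamma V^p\geq\Phi_0+\Phi(\frac12)$. This is excluded. Hence $b$ takes
the value one in $(0,\ell)$, and by (\ref{deficit}) there is a smallest
$t_*<\ell$ with $\int_0^{t_*}V^p=\Phi_0$. On $[0,t_*)$ we have $\Phi(b)>0$, that
is, $b<1$.

\smallskip
\noindent\emph{Step 2: a tail estimate.} For $0<t\leq t_*$ let
$Z(t)=\int_t^{t_*}V^p$. Let $\varphi$ be the function on the half-line which
equals $u$ on $(0,t)$ and $u(t)e^{t-x}$ for $x>t$. Integration by parts gives
$$
\int_0^\infty\left(\varphi'^2+\varphi^2\right)dx-\int_0^tV\varphi^2\,dx
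=(1-b(t))\,u(t)^2\, .
$$
By (\ref{onebody}) for the half-line, the left side is at least
$\big(1-(1-Z(t)/\Phi_0)^{1/\gamma}\big)\|\varphi\|^2$. As
$1-(1-y)^{1/\gamma}\geq y/\gamma$ on $[0,1]$, we obtain
\begin{equation}\label{tail}
Z(t)\int_0^tu^2\,dx\,\leq\,\tfrac32\,\gamma\,\Phi_0\,u(t)^2\, .
\end{equation}

\smallskip
\noindent\emph{Step 3: the limit $\delta\to0$.} Suppose that the statement
about the eigenvalues fails along a sequence $\delta_k\to0$, with corresponding
$\gamma_k,\Gamma_k,V_k,u_k,b_k$ and $t_k=t_*$. Define $W_k$ on $\R_+$ as $V_k$
on $(0,t_k)$ and as zero elsewhere, and continue $b_k$ from $[0,t_k]$ by a
constant. By (\ref{deficit}) we have $b_k(t_k)\to1$. Hence
$b_k'=W_k-1+b_k^2+o(1)$ uniformly on $\R_+$. Since $p_k\geq2$, the functions
$W_k$ are bounded in $L^2_{\rm loc}$. Along a subsequence, $W_k\to W$ weakly in
$L^2_{\rm loc}$ and $b_k\to b$ locally uniformly, where
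$$
b'=W-1+b^2\, ,\qquad b(0)=0\, ,\qquad|b|\leq1\, .
$$
We pass to the limit in (\ref{deficit}), using H\"older's inequality and weak
lower semicontinuity. In the limit $\sigma=1$ and $c=4$, so that
$$
0\geq\int_0^t\left(W^2-4(1-b^2)\,b'\right)dx=
\int_0^t\left(W-2(1-b^2)\right)^2dx\, .
$$
Thus $b(t)=\tanh t$ and $W=2\sech^2t$. In particular $t_k\to\infty$.

For $1\leq t\leq t_k$, (\ref{deficit}) gives
$\Phi(b_k(t))\leq\Phi(b_k(1))+\delta_k\Phi_0$. Since $\tanh1>1/2$, it follows
that $b_k\geq1/2$ on $[1,t_k]$ for large $k$. Therefore $u_k(t)\leq Ce^{-t/2}$
on $[0,t_k]$, while $\int_0^1u_k^2\geq e^{-2}$. From (\ref{tail}) and H\"older's
inequality we get
\begin{equation}\label{decay}
\int_t^{t+1}W_k\,dx\leq C\,e^{-t/3}\, ,\qquad t\geq0\, ,
\end{equation}
with $C$ independent of $k$.

Let $z_k$ solve $z_k''=-W_kz_k$ with $z_k(0)=1$, $z_k'(0)=0$. By (\ref{decay})
and Gronwall's lemma, $|z_k(t)|\leq C(1+t)$. The functions $z_k$ converge in
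$C^1_{\rm loc}$ to the solution of the limit equation, which is
$z(t)=1-t\tanh t$. By (\ref{decay}) the convergence $z_k'\to z'$ is uniform on
all of $\R_+$. Now $z>0$ on $[0,1]$, $z(2)<0$, and $z'\leq-\tanh1$ on
$[1,\infty)$. Hence for large $k$ the function $z_k$ has exactly one zero in
$(0,t_k)$, and $z_k'(t_k)/z_k(t_k)>0$. For every $f\in H^1(0,t_k)$ which
vanishes at this zero we then have
$$
\int_0^{t_k}\left(|f'|^2-V_k|f|^2\right)dt=
\int_0^{t_k}z_k^2\,\big|(f/z_k)'\big|^2dt+
\frac{z_k'(t_k)}{z_k(t_k)}\,|f(t_k)|^2\geq0\, .
$$
So the Neumann operator on $(0,t_k)$ has at most one negative eigenvalue,
contrary to our assumption.
\end{proof}

\begin{thebibliography}{BKKM}

\bibitem[BKKM]{BKKM} G.~Berkolaiko, J.~B.~Kennedy, P.~Kurasov and D.~Mugnolo:
Edge connectivity and the spectral gap of combinatorial and quantum graphs.
{\it J. Phys. A} {\bf 50} (2017) 365201.

\bibitem[D]{D} S.~Demirel-Frank: Sharp eigenvalue bounds on quantum star
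graphs. arXiv:1503.06915.

\bibitem[DH]{DH} S.~Demirel and E.~M.~Harrell II: On semiclassical and
universal inequalities for eigenvalues of quantum graphs. {\it Rev. Math.
Phys.} {\bf 22} (2010) 305--329.

\bibitem[EFK]{EFK} T.~Ekholm, R.~L.~Frank and H.~Kova\v{r}\'{\i}k: Eigenvalue
estimates for Schr\"odinger operators on metric trees. {\it Adv. Math.}
{\bf 226} (2011) 5165--5197.

\bibitem[ELU]{ELU} P.~Exner, A.~Laptev and M.~Usman: On some sharp spectral
inequalities for Schr\"odinger operators on semiaxis. {\it Comm. Math. Phys.}
{\bf 326} (2014) 531--541.

\bibitem[FK]{FK} R.~L.~Frank and H.~Kova\v{r}\'{\i}k: Heat kernels of metric
trees and applications. {\it SIAM J. Math. Anal.} {\bf 45} (2013) 1027--1046.

\bibitem[HLT]{HLT} D.~Hundertmark, E.~H.~Lieb and L.~E.~Thomas: A sharp bound
for an eigenvalue moment of the one-dimensional Schr\"odinger operator.
{\it Adv. Theor. Math. Phys.} {\bf 2} (1998) 719--731.

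\bibitem[HLW]{HLW} D.~Hundertmark, A.~Laptev and T.~Weidl: New bounds on the
Lieb--Thirring constants. {\it Invent. Math.} {\bf 140} (2000) 693--704.

\bibitem[K]{K} H.~Kova\v{r}\'{\i}k: Weakly coupled Schr\"odinger operators on
regular metric trees. arXiv:math-ph/0608013.

\bibitem[Ke]{Ke} J.~B.~Keller: Lower bounds and isoperimetric inequalities for
eigenvalues of the Schr\"odinger equation. {\it J. Math. Phys.} {\bf 2} (1961)
262--266.

\bibitem[KN]{KN} P.~Kurasov and S.~Naboko: Rayleigh estimates for differential
operators on graphs. {\it J. Spectr. Theory} {\bf 4} (2014) 211--219.

\bibitem[KS]{KS} T.~Kottos and U.~Smilansky: Periodic orbit theory and
spectral statistics for quantum graphs. {\it Ann. Physics} {\bf 274} (1999)
76--124.

\bibitem[LT]{LT} E.~H.~Lieb and W.~Thirring: Inequalities for the moments of
the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev
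inequalities. In {\it Studies in Mathematical Physics}, Princeton University
Press (1976) 269--303.

\bibitem[LW]{LW} A.~Laptev and T.~Weidl: Sharp Lieb--Thirring inequalities in
high dimensions. {\it Acta Math.} {\bf 184} (2000) 87--111.

\bibitem[O1]{O1} OpenAI: Sharp one-dimensional Lieb--Thirring constants.
Preprint, 23 September 2026, github.com/openai/math.

\bibitem[O2]{O2} OpenAI: Sharp one-dimensional Lieb--Thirring inequalities for
matrix potentials. Preprint, 5 October 2026, github.com/openai/math.

\bibitem[RS]{RS} L.~Read and M.~R.~Schulz: The sharp one-dimensional
Lieb--Thirring inequality for the sum of eigenvalues. arXiv:2609.10478.

\bibitem[T]{T} C.~Thomassen: Group flow, complex flow, unit vector flow, and
the $(2+\eps)$-flow conjecture. {\it J. Combin. Theory Ser. B} {\bf 108}
(2014) 81--91.

\end{thebibliography}

\end{document}
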